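\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\varepsilon}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\VV}{\mathcal V}

\title{Defining relations of the automorphism groups of free Steiner loops
and free quasigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find defining relations for the automorphism group of the free Steiner loop
of any finite rank. This solves a problem of Grishkov, Rasskazova, Rasskazova
and Stuhl, and proves their conjecture that in rank three the group is the
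Coxeter group of the hyperbolic triangle with angles $\pi/3,\pi/3,\pi/4$. The
same proof gives presentations of the automorphism groups of free loops and
free quasigroups. All these groups act with finite stabilizers on
finite-dimensional contractible complexes and have no infinite subgroups with
property (T).
\end{abstract}

\section{Introduction}

A \emph{Steiner loop} is a loop satisfying the identities $xy=yx$ and
$x(xy)=y$. The sets $\{a,b,ab\}$, where $a$ and $b$ are distinct nonidentity
elements, form a Steiner triple system with the same automorphism group, and
every Steiner triple system arises in this way. Let $L_n$ be the free Steiner
loop on $x_1,\ldots,x_n$. If $w\neq1$ lies in the subloop generated by the
$x_j$ with $j\ne i$, then the automorphism
\[
\e_i(w):\quad x_i\mapsto x_iw,\qquad x_j\mapsto x_j\quad(j\neq i)
\]
is called \emph{elementary}. The symmetric group $S_n$ is embedded in
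$\Aut L_n$ by $\pi(x_i)=x_{\pi(i)}$. Automorphisms are composed from right to
left.

Grishkov, D.\,Rasskazova, M.\,Rasskazova and Stuhl \cite{GRRS} proved that the
elementary automorphisms generate $\Aut L_n$, and that this group is not
finitely generated for $n>3$. They posed the problem of finding the relations
between the elementary automorphisms. For $n=3$ they showed that the
involutions $s=(12)$, $t=(13)$ and $a=\e_1(x_2)$ generate the group. They
conjectured that
\begin{equation}\label{cox}
\Aut L_3=\langle s,t,a\mid s^2=t^2=a^2=(st)^3=(as)^3=(at)^4=1\rangle .
\end{equation}

For free groups the corresponding problem was solved by Nielsen \cite{Nielsen}.
Umirbaev solved it for the tame automorphisms of a polynomial algebra in three
variables in characteristic zero \cite{U1}, and for free algebras of
Nielsen--Schreier varieties of linear algebras \cite{U2}. The theory of free
loops and quasigroups goes back to Bates \cite{Bates} and T.\,Evans
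\cite{Evans1}, and the automorphism group of the free loop of rank one is
infinite cyclic \cite{Evans2}. To our knowledge, no presentation was known for
free loops or free quasigroups of arbitrary rank.

We prove that, for every $n$, the group $\Aut L_n$ is defined by the relations
of $S_n$ together with
\begin{gather*}
\e_i(w)^2=\id,\qquad \e_i(x_j)\e_j(x_i)\e_i(x_j)=(ij),\\
\pi\e_i(w)\pi^{-1}=\e_{\pi(i)}(\pi(w)),\qquad
\psi\e_i(w)\psi^{-1}=\e_i(\psi(w)).
\end{gather*}
Here $\pi\in S_n$, $i\ne j$, and $\psi=\e_j(v)$, where $v$ involves neither
$x_i$ nor $x_j$. The conjugation relations have the same shape as those in
\cite{U1,U2}. From this presentation we deduce the conjecture \eqref{cox}. The
argument applies uniformly to a family of varieties which includes all
quasigroups, all loops, and commutative loops.

The proof is based on a contractible complex whose vertices are the free
generating sets. It plays the part that the spine of outer space \cite{CV} plays
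for free groups. We encode a free generating set by recording, for each relation
$ab=c$, which of the three elements is constructed from the other two. Orders of
construction were used for free projective planes by Siebenmann \cite{Sieb}, and
actions on spaces of orientations of sparse graphs appear in \cite{EHN}.

Section~2 sets up this encoding. In Section~3 we construct the complex and
apply it to finite subgroups and to subgroups with property (T). The defining
relations are obtained in Section~4 (Theorems \ref{main} and \ref{three}).

\section{Bases and orientations}

An \emph{equation} in a set $Q$ is a triple in which two positions are filled
with elements of $Q$ and the third is empty. A quasigroup $Q$ is determined by
the set
\[
T(Q)=\{(a,b,c)\in Q^3\mid ab=c\},
\]
and the quasigroup axiom says that every equation has exactly one completion in
$T(Q)$. A map $Q\to Q'$ is a homomorphism if and only if it sends $T(Q)$ into
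$T(Q')$.

The group $S_3$ acts on triples by permuting the positions. Fix a subgroup
$\Sigma\le S_3$. Throughout the paper $\VV$ is one of the following varieties:
\begin{itemize}
\item[(a)] all quasigroups $Q$ for which $T(Q)$ is $\Sigma$-invariant;
\item[(b)] all idempotent quasigroups with this property;
\item[(c)] all loops with this property.
\end{itemize}
For $\Sigma=1$ there is no restriction, and $\Sigma=\langle(12)\rangle$ gives
commutativity. For $\Sigma=A_3$ the variety (b) corresponds to Mendelsohn triple
systems. For $\Sigma=S_3$ the varieties (b) and (c) consist of the Steiner
quasigroups and the Steiner loops.

Certain triples will be called \emph{trivial}. In case (a) there are none. In
case (b) they are the triples $(a,a,a)$. In case (c) they are the
$\Sigma$-images of $(1,a,a)$ and $(a,1,a)$.

By an \emph{operation} we mean any of the six operations $ab$, $ba$,
$a\backslash b$, $b\backslash a$, $a/b$, $b/a$. The entry in any position of a
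triple of $T(Q)$ is obtained from the other two by an operation. Hence for each
operation $\circ$ there are operations $\circ^*$, $\circ'$, $\circ''$ such that
\begin{equation}\label{ops}
(a\circ b)\circ^*b=a,\qquad b\circ'(a\circ b)=a,\qquad (a\circ b)\circ''a=b .
\end{equation}

It costs nothing to treat stabilizers of free generators at the same time. Let
$X=\{x_1,\ldots,x_n\}$, let $Z$ be a finite set disjoint from $X$, and let $F$
be the free algebra of $\VV$ on $X\cup Z$. Let $G$ be the group of automorphisms
of $F$ which fix $Z$ pointwise. The main case is $Z=\emptyset$ and $G=\Aut F$.
Put $C=Z\cup\{1\}$ in case (c), and $C=Z$ otherwise. A \emph{basis} is a set of
the form $\varphi(X)$ with $\varphi\in G$.

A \emph{block} is the $\Sigma$-orbit of a nontrivial triple of $T(F)$. An entry
of a block is \emph{admissible} if it does not belong to $C$ and occurs in the
triple exactly once. The group $G$ acts on the blocks and preserves
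admissibility.

The next lemma is the classical construction of $F$ by successive adjunctions
(cf.\ \cite{Bates,Evans1}). We give the proof in order to cover all the
varieties $\VV$.

\begin{lemma}\label{free}
There is a bijection $h_X$ from the set of blocks onto $F\setminus(X\cup C)$
such that $h_X(b)$ is an admissible entry of $b$. The elements of
$F\setminus(X\cup C)$ can be arranged in a finite or infinite sequence
$c_1,c_2,\ldots$ so that the other entries of the block $h_X^{-1}(c_k)$ lie in
\[
A_{k-1}=X\cup C\cup\{c_1,\ldots,c_{k-1}\}.
\]
\end{lemma}

\begin{proof}
Start with $A_0=X\cup C$ and the set $T_0$ of trivial triples on $A_0$. Suppose
that we have a $\Sigma$-invariant set $T_{k-1}\subseteq A_{k-1}^3$ which
contains the trivial triples, and in which distinct triples agree in at most one
position. Choose an equation in $A_{k-1}$ with no completion in $T_{k-1}$, if
there is one. Complete it to a triple $\tau$ by a new element $c=c_k$. Form
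$T_k$ by adding the $\Sigma$-orbit of $\tau$ and the trivial triples containing
$c$.

We check that distinct triples still agree in at most one position. Let
$\sigma\in\Sigma$. The equation obtained by erasing $c$ from $\sigma\tau$ has no
completion in $T_{k-1}$, so $\sigma\tau$ does not agree with an old triple in
two positions. Two triples in the orbit of $\tau$ have the same entries up to
order, so they are equal if they agree in two positions. A trivial triple
containing $c$ contains it at least twice. It therefore agrees in at most one
position with any old triple and with any other trivial triple. If it agrees
with $\sigma\tau$ in two positions, then we are in case (c) and both triples
have $1$ in the same position. Replace $c$ in the trivial triple by the
remaining old entry of $\sigma\tau$. The result is an old triple which completes
the equation of $\sigma\tau$, a contradiction.

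Choose the equations so that each is eventually completed. Then $\bigcup A_k$,
with the triples $\bigcup T_k$, is an algebra in $\VV$, and its blocks are the
adjoined orbits. A map from $X\cup Z$ to an algebra of $\VV$ extends uniquely to
a homomorphism: the image of $c_k$ must be the solution of the corresponding
equation, and this choice preserves all triples. Thus we have constructed $F$.
Define $h_X$ by sending the $k$-th adjoined orbit to $c_k$.
\end{proof}

For every basis $B$ choose $\varphi\in G$ with $B=\varphi(X)$, and put
$h_B=\varphi h_X\varphi^{-1}$. We will see shortly that the choice is
immaterial. Lemma \ref{free} holds with $B$ in place of $X$.

For a finite set $A\subseteq F$, let $\BB(A)$ be the set of blocks whose entries
all lie in $A$. If $A\supseteq B\cup C$, then $h_B$ maps $\BB(A)$ injectively
into $A\setminus(B\cup C)$. Hence
\begin{equation}\label{count}
|\BB(A)|\le |A|-n-|C|,
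\end{equation}
and equality holds if and only if
\begin{equation}\label{closed}
h_B(b)\in A\ \Longrightarrow\ b\in\BB(A).
\end{equation}
We call $A$ \emph{closed} if it contains $C$ and some basis, and equality holds
in \eqref{count}. Since \eqref{count} does not involve $B$, a closed set
satisfies \eqref{closed} for \emph{every} basis $B$ contained in it. The sets
$A_k$ and $B\cup C$ are closed, and $G$ permutes the closed sets. By
\eqref{closed}, an intersection of closed sets containing $X$ is closed.

\begin{lemma}\label{rigid}
Let $A$ be a closed set containing a basis $B$. Let $h$ be an injective map
which assigns to every block one of its entries. If $h(b)\notin A$ for all
$b\notin\BB(A)$, then $h=h_B$ outside $\BB(A)$. In particular, $h_{B'}=h_B$
outside $\BB(A)$ for every basis $B'\subseteq A$.
\end{lemma}

\begin{proof}
By \eqref{closed}, $h_B$ maps the blocks outside $\BB(A)$ bijectively onto
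$F\setminus A$. List these blocks as $b_1,b_2,\ldots$ in the order given by
Lemma \ref{free} for $B$. The entries of $b_k$ lie in
$A\cup\{h_B(b_1),\ldots,h_B(b_k)\}$. If $h$ and $h_B$ agree on
$b_1,\ldots,b_{k-1}$, then $h_B(b_k)$ is the only possible value of $h(b_k)$.
This proves the first statement. The map $h_{B'}$ satisfies its hypothesis by
\eqref{closed}.
\end{proof}

Taking $A=B\cup C$, we see that $h_B$ is the only injective choice of entries
which avoids $B\cup C$. Thus $h_B$ depends only on $B$, and
$\varphi h_B\varphi^{-1}=h_{\varphi(B)}$ for all $\varphi\in G$.

\begin{definition}
Let $\BB$ be a set of blocks, and let $h$ assign to each $b\in\BB$ an admissible
entry $h(b)$, called its \emph{head}. Draw an arrow to $h(b)$ from each of the
other entries of $b$. We call $h$ an \emph{orientation of $\BB$} if $h$ is
injective and the arrows form no directed cycle. An \emph{orientation of $F$} is
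an orientation of the set of all blocks which differs from $h_X$ on only
finitely many blocks.
\end{definition}

We say that $u$ is an \emph{ancestor} of $w$ if there is a directed path,
possibly of length zero, from $u$ to $w$.

\begin{proposition}\label{bij}
The map $B\mapsto h_B$ is a $G$-equivariant bijection from the set of bases onto
the set of orientations of $F$. The basis $B$ consists of the elements of
$F\setminus C$ which are not heads.
\end{proposition}

\begin{proof}
By Lemma \ref{free}, $h_B$ is injective, has no directed cycles, and has image
$F\setminus(B\cup C)$. Apply Lemma \ref{rigid} to a set $A_k$ containing $B$. It
shows that $h_B$ differs from $h_X$ on finitely many blocks.

Conversely, let $h$ be an orientation of $F$. Choose $k$ such that $h=h_X$
outside $\BB(A_k)$. Then $h$ maps the blocks outside $\BB(A_k)$ onto
$F\setminus A_k$, and maps the remaining $k$ blocks injectively into
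$A_k\setminus C$. So the set $B$ of elements of $F\setminus C$ which are not
heads has $n$ elements.

Every element has finitely many ancestors and there are no directed cycles, so
we may use recursion along the arrows. Each element outside $B\cup C$ is the
head of exactly one block. Therefore a map from $B\cup Z$ to an algebra of $\VV$
has exactly one extension which preserves all triples. Thus $B\cup Z$ freely
generates $F$, and $B$ is a basis. Since $h$ avoids $B\cup C$, we have $h=h_B$.
\end{proof}

\section{The complex of bases}

Let $\BB$ be a finite set of blocks. Consider the families $(\mu_b)_{b\in\BB}$,
where $\mu_b$ is a probability measure on the admissible entries of $b$. They
form a product of simplices of dimension at most $2$. Let $K(\BB)$ be the set of
families for which every choice $h(b)\in\operatorname{supp}\mu_b$ is an
orientation of $\BB$. This is a subcomplex of the product. Its cells are the
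faces all of whose vertices are orientations.

\begin{lemma}\label{contract}
If $\BB$ has an orientation, then $K(\BB)$ contracts to a point by a homotopy
which commutes with all elements of $G$ preserving $\BB$.
\end{lemma}

\begin{proof}
We use induction on $|\BB|$. The complex $K(\emptyset)$ is a point. Let
$\BB\ne\emptyset$. Call an admissible entry of $b\in\BB$ a \emph{leaf} of $b$ if
it is not an entry of any other block of $\BB$.

Leaves exist. Indeed, take an orientation and follow the arrows as far as
possible. We reach a head $p=h(b)$ from which no arrow starts. If $p$ were an
entry of another block, it would not be the head of that block, so an arrow
would start at $p$. Thus $p$ is a leaf.

Let $\LL$ be the set of blocks which have a leaf. When a leaf is chosen as the
head of its block, it is the head of no other block and no arrow starts from it.
This has two consequences. First, an orientation of $\BB$ remains an orientation
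if the heads of some blocks of $\LL$ are changed to leaves. Second, an
orientation of $\BB\setminus\LL$, together with any choice of leaves in the
blocks of $\LL$, is an orientation of $\BB$.

For $b\in\LL$, let $\lambda_b$ be the uniform measure on the leaves of $b$.
Consider the homotopy
\[
\mu_b\longmapsto(1-r)\mu_b+r\lambda_b,\qquad b\in\LL,\quad 0\le r\le1,
\]
which does not change the other coordinates. By the first consequence it stays
in $K(\BB)$. It retracts $K(\BB)$ onto the subspace where $\mu_b=\lambda_b$ for
all $b\in\LL$. By the second consequence this subspace is a copy of
$K(\BB\setminus\LL)$. The construction commutes with the stabilizer of $\BB$,
and the induction hypothesis applies to $\BB\setminus\LL$.
\end{proof}

Define the \emph{complex of bases} $K$ in the same way, using all blocks of $F$
and requiring that $\mu_b$ be concentrated at $h_X(b)$ for all but finitely many
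$b$. We give $K$ the weak topology. By Proposition \ref{bij}, its vertices are
the bases and $G$ acts on it. The action is transitive on vertices, and the
stabilizer of $X$ is $S_n$.

\begin{theorem}\label{K}
The complex $K$ is contractible and has dimension at most $n$. Moreover, the
fixed point set of every finite subgroup of $G$ is contractible.
\end{theorem}

\begin{proof}
Consider a cell with a vertex $B$, and let $P_b$ be the set of heads of $b$ at
the vertices of this cell. Since all vertices are injective maps, the sets $P_b$
are pairwise disjoint. So the sets $P_b\setminus\{h_B(b)\}$ are disjoint subsets
of $B$. Hence the dimension of the cell is $\sum_b(|P_b|-1)\le n$.

Let $A$ be a closed set containing $X$. Any orientation of $\BB(A)$, extended by
$h_X$, is an orientation of $F$, because the blocks outside $\BB(A)$ have their
heads outside $A$ and no arrow leads from $F\setminus A$ to $A$. This identifies
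$K(\BB(A))$ with a subcomplex of $K$. Every finite subcomplex of $K$ lies in one
of this form.

Let $H\le G$ be finite, possibly trivial. The smallest closed set $A$ containing
$H(A_k)$ is $H$-invariant. By Lemma \ref{rigid}, $h_{\varphi(X)}=h_X$ outside
$\BB(A)$ for $\varphi\in H$, so the inclusion $K(\BB(A))\subseteq K$ is
$H$-equivariant. By Lemma \ref{contract}, the fixed point set of $H$ in
$K(\BB(A))$ is contractible. Letting $k$ grow, we express the fixed point set of
$H$ in $K$ as an increasing union of contractible subcomplexes of the
barycentric subdivision. It is therefore contractible.
\end{proof}

\begin{corollary}
Every finite subgroup of $G$ preserves a cell of $K$ and has order at most
$2^nn!$. Every torsion-free subgroup of $G$ has cohomological dimension at most
$n$.
\end{corollary}

\begin{proof}
A cell has $\prod_b|P_b|\le2^n$ vertices, so its stabilizer has order at most
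$2^nn!$. A finite subgroup fixes a point and hence preserves a cell. A
torsion-free subgroup acts freely on $K$.
\end{proof}

\begin{theorem}\label{T}
Every subgroup of $G$ with Kazhdan's property {\rm(T)} is finite.
\end{theorem}

\begin{proof}
Let $\Phi$ be the set of pairs $(b,p)$, where $p$ is an admissible entry of the
block $b$. Let $\chi$ be the characteristic function of the graph of $h_X$. For
$\varphi\in G$ the function $\varphi\chi-\chi$ has finite support. So $G$ acts
by isometries on the real affine Hilbert space $\chi+\ell^2(\Phi)$.

Every affine isometric action of a group with property (T) on a real Hilbert
space has a fixed point \cite{BHV}. Let $f$ be a fixed point of such a subgroup
$H$. The set $\Phi'=\{f>1/2\}$ is $H$-invariant and differs from the graph of
$h_X$ in finitely many pairs. Choose $k$ so that the blocks of these pairs
belong to $\BB(A_k)$.

For each $(b,p)\in\Phi'$, draw arrows to $p$ from the other entries of $b$. In
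this graph every element has finitely many ancestors, every element outside
$A_k$ is the end of an arrow, and all directed cycles lie in $A_k$. Let $Y$
consist of the elements which lie on a directed cycle or are not the end of an
arrow. Then $Y\subseteq A_k$, and $Y$ is $H$-invariant.

Suppose that some $p$ lies outside the subalgebra $F'$ generated by $Y$. Then
$(b,p)\in\Phi'$ for some $b$, and one of the other entries of $b$ lies outside
$F'$. Repeating this step, we obtain an infinite backward path outside $F'$. It
must contain a directed cycle, which contradicts the definition of $Y$. Thus $Y$
generates $F$, and $H$ acts faithfully on the finite set $Y$.
\end{proof}

In contrast, the automorphism group of a free group of rank $n\ge5$ has property
(T) \cite{KNO,KKN}. So for $n\ge5$ the natural homomorphism from the
automorphism group of the free loop onto that of the free group does not split
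over any subgroup of finite index.

\section{Defining relations of the automorphism group}

For $Y\subseteq X$, let $F(Y)$ be the subalgebra generated by $Y\cup C$. For an
operation $\circ$ and an element $w\in F(X\setminus\{x_i\})$, define the
\emph{elementary automorphism} $\e_i(\circ,w)\in G$ by
\[
x_i\mapsto x_i\circ w,\qquad x_j\mapsto x_j\quad (j\ne i).
\]
Symbols which denote the same automorphism are regarded as the same generator,
and those which denote $\id$ are regarded as the empty word.

Let $\pi\in S_n$ and $i\neq j$, and let $\psi=\e_j(\diamond,v)$, where
$\diamond$ is an operation and $v\in F(X\setminus\{x_i,x_j\})$. Evaluating both
sides on $X$ and using \eqref{ops}, we obtain
\begin{align}
\pi\,\e_i(\circ,w)\,\pi^{-1}&=\e_{\pi(i)}(\circ,\pi(w)),\label{r1}\\
\e_i(\circ,w)\,\e_i(\circ^*,w)&=\id,\label{r2}\\
\psi\,\e_i(\circ,w)\,\psi^{-1}&=\e_i(\circ,\psi(w)),\label{r3}\\
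\e_i(\circ,x_j)\,\e_j(\circ',x_i)\,\e_i(\circ'',x_j)&=(ij).\label{r4}
\end{align}
We will match these relations with the cells of $K$ at the vertex $X$. In the
next three lemmas, ancestors are taken with respect to $h_X$.

\begin{lemma}\label{sub}
An element $w$ belongs to $F(Y)$ if and only if no element of $X\setminus Y$ is
an ancestor of $w$.
\end{lemma}

\begin{proof}
Let $M$ be the set of elements with no ancestor in $X\setminus Y$. It contains
$Y\cup C$, and $M\subseteq F(Y)$ by induction along the sequence of Lemma
\ref{free}. It remains to show that $M$ is a subalgebra.

Suppose that the entries in two positions of a triple of $T(F)$ lie in $M$. If
the triple is trivial, the third entry equals one of them or $1$. If the third
entry is the head of the block, then it is not in $X$, and its other ancestors
are ancestors of the first two entries. Otherwise the head is one of the first
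two entries, and the third entry is its ancestor. In all cases the third entry
lies in $M$.
\end{proof}

\begin{lemma}\label{edges}
The map $\e\mapsto\e(X)$ is a bijection from the set of nontrivial elementary
automorphisms onto the set of vertices adjacent to $X$. For $\e=\e_i(\circ,w)$,
the corresponding edge changes the head of a block with entries $x_i$, $w$,
$x_i\circ w$ from $x_i\circ w$ to $x_i$.
\end{lemma}

\begin{proof}
A vertex adjacent to $X$ is an orientation which differs from $h_X$ on one block
$b$. By injectivity, the new head is some $x_i$. Write the entries of $b$ as
$x_i,w,c$, where $c=h_X(b)=x_i\circ w$. The arrows ending at $c$ are replaced by
$c\to x_i$ and $w\to x_i$. Now no arrow ends at $c$, so a directed cycle would
have to use $w\to x_i$. An old path from $x_i$ to $w$ cannot pass through $c$,
because $w\to c$ was an old arrow. Hence a cycle appears if and only if $x_i$ is
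an ancestor of $w$. By Lemma \ref{sub}, the change gives an orientation if and
only if $w\in F(X\setminus\{x_i\})$. The new basis is then
$(X\setminus\{x_i\})\cup\{c\}=\e_i(\circ,w)(X)$.

Conversely, let $\e=\e_i(\circ,w)\neq\id$ and $c=x_i\circ w$. Then $c\ne x_i$,
and neither $x_i$ nor $c$ belongs to $F(X\setminus\{x_i\})$. So $x_i,w,c$ are
distinct and are the entries of a block. Its head is not $x_i$, and by Lemma
\ref{sub} it is not $w$. Thus the head is $c$, and the first paragraph applies.
Finally, $c\notin X$, so the set $\e(X)$ determines $i$ and $c$, and hence $\e$.
\end{proof}

Consequently, every edge path $X=B_0,B_1,\ldots,B_k$ determines a unique
sequence of nontrivial elementary automorphisms $\varphi_1,\ldots,\varphi_k$
such that
\[
B_r=\varphi_1\cdots\varphi_r(X),\qquad 0\le r\le k .
\]
We call $\varphi_1\cdots\varphi_k$ the \emph{word} of the path. Every word in
nontrivial elementary automorphisms arises in this way.

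Let $\widetilde G$ be the abstract group generated by $S_n$ and the elementary
automorphisms, subject to the relations of $S_n$ and \eqref{r1}--\eqref{r4}.

\begin{lemma}\label{cells}
Suppose that a closed path starting at $X$ goes along one edge and back, or once
around the boundary of a $2$-cell. Then its word is equal in $\widetilde G$ to
an element of $S_n$.
\end{lemma}

\begin{proof}
In the first case the word is the left side of \eqref{r2}. A $2$-cell of $K$ is
a triangle or a square.

In a triangle, the head of one block runs through all three of its entries. By
Lemma \ref{edges}, these entries are $x_i$, $x_j$ and $c=x_i\circ x_j$. Choose
the notation so that the first edge removes $x_i$ from the basis. The images of
$(x_i,x_j)$ under the initial segments of the word are
\[
(x_i,x_j),\quad(c,x_j),\quad(c,x_i),\quad(x_j,x_i).
\]
By \eqref{ops}, the word is the left side of \eqref{r4}.

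In a square, the heads of two distinct blocks are changed independently. Let its
edges at $X$ correspond to $\e=\e_i(\circ,w)$ and $\psi=\e_j(\diamond,v)$, and
put $c=x_i\circ w$ and $d=x_j\diamond v$. Let $h$ be the vertex opposite to $X$.
Since $h$ is injective, $i\ne j$.

Suppose that $x_j$ is an ancestor of $w$ and $x_i$ is an ancestor of $v$. Then
$x_i$ is an ancestor of both $c$ and $d$, but not of $w$. So a path from $x_j$
to $w$ avoids $c$ and $d$, and it is still present in $h$. The same holds for a
path from $x_i$ to $v$. Together with the new arrows $w\to x_i$ and $v\to x_j$,
these paths give a directed cycle in $h$, which is impossible.

By symmetry and Lemma \ref{sub}, we may therefore assume that
$v\in F(X\setminus\{x_i,x_j\})$. The two paths from $X$ to $h$ along the
boundary then have the words
\[
\e_i(\circ,w)\,\psi\qquad\text{and}\qquad\psi\,\e_i(\circ,\psi^{-1}(w)).
\]
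They are equal in $\widetilde G$ by \eqref{r3}. In view of \eqref{r2}, the word
of the boundary, read in either direction, is trivial in $\widetilde G$.
\end{proof}

\begin{theorem}\label{main}
The group $G$ is generated by $S_n$ and the elementary automorphisms. The
relations of $S_n$ and the relations \eqref{r1}--\eqref{r4} are defining
relations of $G$.
\end{theorem}

\begin{proof}
Let $\varphi\in G$. Since $K$ is connected, there is an edge path from $X$ to
$\varphi(X)$. Its word differs from $\varphi$ by an element of the stabilizer
$S_n$ of $X$. Thus the natural homomorphism $\widetilde G\to G$ is surjective.

Consider an edge path from $X$ with the word $\varphi_1\cdots\varphi_k$. At its
$r$-th vertex, insert a backtrack or the boundary of a $2$-cell. Translate the
inserted path to $X$ by $(\varphi_1\cdots\varphi_r)^{-1}$. By Lemma \ref{cells},
its word $u$ is equal in $\widetilde G$ to some $\pi\in S_n$. The word of the
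new path is
\[
\varphi_1\cdots\varphi_r\,u\,\varphi'_{r+1}\cdots\varphi'_k,
\]
where $\varphi'_l$ is the elementary automorphism $\pi^{-1}\varphi_l\pi$. By
\eqref{r1}, this word equals $\varphi_1\cdots\varphi_k\pi$ in $\widetilde G$.
Such insertions and their inverses generate homotopy of edge paths. Hence the
coset $\varphi_1\cdots\varphi_kS_n\subseteq\widetilde G$ depends only on the
homotopy class of the path with fixed ends.

Let $g$ belong to the kernel of $\widetilde G\to G$. By \eqref{r1} and
\eqref{r2}, we can write $g=\varphi_1\cdots\varphi_k\pi$, where the $\varphi_l$
are nontrivial elementary automorphisms and $\pi\in S_n$. The path with the word
$\varphi_1\cdots\varphi_k$ is closed, and it is null-homotopic by Theorem
\ref{K}. So $g\in S_n$. Since $S_n$ acts faithfully on $F$, we get $g=1$.
\end{proof}

By \eqref{r4}, the permutations can be eliminated from the generators. For
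Steiner loops the six operations coincide, and Theorem \ref{main} gives the
presentation stated in the introduction. This solves the problem of \cite{GRRS}.
We now turn to the conjecture.

\begin{theorem}\label{three}
The automorphism group of the free Steiner loop $L_3$ has the presentation
\eqref{cox}. It is therefore the group generated by the reflections in the sides
of a hyperbolic triangle with angles $\pi/3$, $\pi/3$, $\pi/4$.
\end{theorem}

\begin{proof}
Let $\{i,j,k\}=\{1,2,3\}$. The subloop generated by $x_j$ and $x_k$ is
$\{1,x_j,x_k,x_jx_k\}$. So there are nine nontrivial elementary automorphisms,
namely $e_{ij}=\e_i(x_j)$ and $f_i=\e_i(x_jx_k)$. By Theorem \ref{main}, the
defining relations, besides those of $S_3$, say that these elements are
involutions, that conjugation by $S_3$ permutes their indices, and that
\begin{equation}\label{r5}
e_{ij}e_{ji}e_{ij}=(ij),\qquad e_{jk}e_{ik}=e_{ik}e_{jk},\qquad
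e_{jk}e_{ij}e_{jk}=f_i .
\end{equation}
The remaining instance $e_{jk}f_ie_{jk}=e_{ij}$ of \eqref{r3} is equivalent to
the last of these.

Eliminate the $f_i$ by the last relation. Each $f_i$ has two expressions, so we
must retain the relation
\begin{equation}\label{r6}
e_{jk}e_{ij}e_{jk}=e_{kj}e_{ik}e_{kj}.
\end{equation}
The other relations involving the $f_i$ then hold automatically. But \eqref{r6}
follows from the relations that remain. Indeed, the first relation in \eqref{r5}
gives $e_{kj}e_{jk}=(jk)e_{kj}$, and the second says that $e_{kj}$ commutes with
$e_{ij}$. Hence
\[
e_{kj}e_{jk}\,e_{ij}\,e_{jk}e_{kj}=(jk)\,e_{kj}e_{ij}e_{kj}\,(jk)
=(jk)\,e_{ij}\,(jk)=e_{ik}.
\]

Next, $S_3$ acts simply transitively on the ordered pairs $(i,j)$. So the
conjugation relations only serve to define the $e_{ij}$ as conjugates of
$a=e_{12}$. In particular, $e_{21}=sas$ and $e_{32}=tat$. The first two
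relations in \eqref{r5} become conjugates of $(as)^3=1$ and $(at)^4=1$. Together
with $a^2=1$ and the presentation
$S_3=\langle s,t\mid s^2=t^2=(st)^3=1\rangle$, they give \eqref{cox}.
\end{proof}

\begin{corollary}
The stabilizer of $x_3$ in $\Aut L_3$ is
\[
\langle s,a,b\mid s^2=a^2=b^2=(as)^3=(bs)^4=1\rangle,
\]
where $s=(12)$, $a=\e_1(x_2)$ and $b=\e_1(x_3)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $X=\{x_1,x_2\}$ and $Z=\{x_3\}$. Relation
\eqref{r1} eliminates $e_{21}$, $e_{23}$ and $f_2$. Relation \eqref{r3}
eliminates $f_1=e_{23}ae_{23}$ and says that $b$ commutes with $e_{23}=sbs$.
Relation \eqref{r4} becomes $(as)^3=1$.
\end{proof}

The largest associative quotient of $L_3$ is $(\mathbb Z/2)^3$, so there is a
natural homomorphism $\Aut L_3\to GL_3(\mathbb F_2)$.

\begin{corollary}
The kernel of this homomorphism is the fundamental group of the closed
nonorientable surface of genus $9$.
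\end{corollary}

\begin{proof}
The $e_{ij}$ map to the elementary matrices, so the homomorphism is onto and the
kernel has index $168$. The homomorphism is injective on the dihedral subgroups
$\langle s,t\rangle$, $\langle a,s\rangle$ and $\langle a,t\rangle$. Hence the
kernel acts freely and cocompactly on the hyperbolic plane. The quotient surface
has Euler characteristic
\[
168\cdot\tfrac12\left(\tfrac13+\tfrac13+\tfrac14-1\right)=-7 .\qedhere
\]
\end{proof}

We mention two other small cases of Theorem \ref{main}. For the free loop of
rank one, the only nontrivial elementary automorphisms are
$x\mapsto x\backslash1$ and its inverse $x\mapsto1/x$, and only \eqref{r2}
remains. We recover the theorem of \cite{Evans2} that the group is infinite
cyclic. For the free Mendelsohn triple system on two points, the generators
reduce to $s=(12)$ and $\alpha:x_1\mapsto x_1x_2$, and the relations reduce to
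$s^2=(\alpha s)^3=1$. Its automorphism group is therefore $PSL_2(\mathbb Z)$.

We conclude with two questions which the results above leave open. By Theorem
\ref{three}, the first has a positive answer for $\Aut L_3$.

\begin{problem}
Is the group $G$ always virtually torsion-free, and does it satisfy the Tits
alternative?
\end{problem}

The triangle group \eqref{cox} acts on every finite quotient of $L_3$ by a
characteristic congruence. This gives a congruence subgroup problem for Steiner
triple systems.

\begin{problem}
Does every subgroup of finite index in $\Aut L_3$ contain the kernel of one of
these actions?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Bates} G.\,E.\,Bates, Free loops and nets and their generalizations,
Amer. J. Math. 69 (1947), 499--550.

\bibitem{BHV} B.\,Bekka, P.\,de la Harpe, A.\,Valette, Kazhdan's property (T),
Cambridge University Press, 2008.

\bibitem{CV} M.\,Culler, K.\,Vogtmann, Moduli of graphs and automorphisms of
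free groups, Invent. Math. 84 (1986), 91--119.

\bibitem{EHN} D.\,M.\,Evans, J.\,Hubi\v cka, J.\,Ne\v set\v ril, Automorphism
groups and Ramsey properties of sparse graphs, Proc. London Math. Soc. 119
(2019), 515--546.

\bibitem{Evans1} T.\,Evans, On multiplicative systems defined by generators and
relations. I. Normal form theorems, Proc. Cambridge Philos. Soc. 47 (1951),
637--649.

\bibitem{Evans2} T.\,Evans, On multiplicative systems defined by generators and
relations. II. Monogenic loops, Proc. Cambridge Philos. Soc. 49 (1953),
579--589.

\bibitem{GRRS} A.\,Grishkov, D.\,Rasskazova, M.\,Rasskazova, I.\,Stuhl, Free
Steiner triple systems and their automorphism groups, J. Algebra Appl. 14
(2015), no.~2, 1550025.

\bibitem{KKN} M.\,Kaluba, D.\,Kielak, P.\,W.\,Nowak, On property (T) for
$\Aut(F_n)$ and $SL_n(\mathbb Z)$, Ann. of Math. 193 (2021), 539--562.

\bibitem{KNO} M.\,Kaluba, P.\,W.\,Nowak, N.\,Ozawa, $\Aut(\mathbb F_5)$ has
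property (T), Math. Ann. 375 (2019), 1169--1191.

\bibitem{Nielsen} J.\,Nielsen, Die Isomorphismengruppe der freien Gruppen,
Math. Ann. 91 (1924), 169--209.

\bibitem{Sieb} L.\,C.\,Siebenmann, A characterization of free projective planes,
Pacific J. Math. 15 (1965), 293--298.

\bibitem{U1} U.\,U.\,Umirbaev, Defining relations of the tame automorphism group
of polynomial algebras in three variables, J. Reine Angew. Math. 600 (2006),
203--235.

\bibitem{U2} U.\,U.\,Umirbaev, Defining relations for automorphism groups of
free algebras, J. Algebra 314 (2007), 209--225.

\end{thebibliography}

\end{document}
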